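\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\rn{{\mathbb R}^n}
\def\ls{\lesssim}
\def\ad{\mathop{\rm ad}\nolimits}
\def\Dom{\mathop{\rm Dom}\nolimits}
\def\Ran{\mathop{\rm Ran}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\def\ca{{\mathcal A}}
\def\cg{{\mathcal G}}
\def\ch{{\mathcal H}}
\def\ck{{\mathcal K}}
\def\la{\langle}
\def\ra{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Isomorphisms and wavelet bases of Orlicz-Hardy spaces associated with operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be any elliptic operator in divergence form on $\rn$ whose coefficients are complex, bounded and measurable. We construct a single invertible operator $U$ on $L^2(\rn)$ which maps $H^p(\rn)$ isomorphically onto $H^p_L(\rn)$ for every $p\in(0,\infty)$, the Orlicz-Hardy space $H_\omega(\rn)$ onto $H_{\omega,L}(\rn)$ for every concave $\omega$ of positive lower type, and the domain of $(-\Delta)^\alpha$ onto that of $L^\alpha$ for every real $\alpha$. It sends Meyer's wavelets to an unconditional basis of all these Hardy spaces, and it conjugates the holomorphic functional calculus of $L$ into Calder\'on-Zygmund operators with smooth kernels. We also prove that every injective non-negative self-adjoint operator with Gaussian upper bounds on a doubling metric measure space has an orthonormal basis of band-limited, rapidly decaying wavelets. Finally, we show that $H^p_L(\rn)$ need not be a space of distributions when $n\ge2$ and $p<2n/(n+2)$. In particular, for $n\ge3$ the natural map from $H^1_L(\rn)$ to $L^1(\rn)$ can fail to be injective.
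\end{abstract}

\section{Introduction}

Much of the usefulness of the Hardy spaces $H^p(\rn)$ of Fefferman and Stein \cite{fs} comes from the possibility of breaking their elements into simple pieces. Atomic and molecular decompositions do this in a redundant way. A much more precise description became available when Maurey \cite{mau} proved that $H^1$ has an unconditional basis, Carleson \cite{car} constructed one, and Meyer's wavelets were found to be a basis of all the classical spaces at once \cite{me}. Each of these spaces is thereby identified with an explicit space of sequences.

Hardy spaces associated with an operator were introduced by Auscher, Duong and McIntosh \cite{adm} and by Duong and Yan \cite{dy}. The main example without pointwise heat kernel bounds is
\begin{equation}\label{1.1}
L=-\mathop{\rm div}(A\nabla),\qquad
\re\la A\xi,\xi\ra\ge\lambda_A|\xi|^2,\quad |A\xi|\le\Lambda_A|\xi|\quad(\xi\in\mathbb C^n),
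\end{equation}
where $A$ is a complex measurable matrix on $\rn$ and $0<\lambda_A\le\Lambda_A<\infty$. Its semigroup is bounded on $L^p(\rn)$ only for $p$ in an interval, whose endpoints we denote by $p_L$ and $\widetilde p_L$, and the functions of $L$ are in general not Calder\'on-Zygmund operators \cite{a}. Hofmann and Mayboroda \cite{hm} developed the theory of $H^1_L(\rn)$. Jiang and Yang \cite{jy} treated the Orlicz-Hardy spaces $H_{\omega,L}(\rn)$ for concave $\omega$, and obtained their molecular and maximal function characterizations and their duals. Hofmann, Mayboroda and McIntosh \cite{hmm} treated $H^p_L(\rn)$ for all $p$; see \cite{ae} for a recent account. All these spaces are abstract completions of subspaces of $L^2(\rn)$ with respect to a square function.

What these completions are has been understood only in a limited range. One has $H^p_L(\rn)=L^p(\rn)$ for $p\in(p_L,\widetilde p_L)$. The Riesz transform characterization in \cite{hmm}, which rests on the solution of the Kato problem, gives an isomorphism with a classical space down to $p>np_L/(n+p_L)$. This threshold is at least $n/(n+1)$, and it exceeds $1$ for suitable $L$ when $n\ge5$.

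The situation for bases is similar. Under pointwise heat kernel bounds, redundant \emph{frames} adapted to an operator have been constructed; see \cite{npw} for the sphere, \cite{ckp,kp} for Dirichlet spaces and \cite{dlsy} for Hardy spaces associated with operators. Bases with finitely many derivatives and vanishing moments are known on compact manifolds \cite{cf}, on certain stratified groups \cite{le}, and for \eqref{1.1} in dimension one \cite{at}. The orthonormal wavelets of Auscher and Hyt\"onen \cite{ah} exist on every space of homogeneous type, but they are only H\"older continuous and are not adapted to an operator. Related numerical constructions are given in \cite{cm,ow}. We know of no earlier construction of a basis for the whole scale $H^p_L(\rn)$, even for real symmetric $A$.

In this paper we determine the structure of all these spaces. For every $L$ as in \eqref{1.1}, we find one invertible operator $U$ on $L^2(\rn)$ such that
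$$\|Uf\|_{H_{\omega,L}(\rn)}\sim\|f\|_{H_\omega(\rn)},\qquad
\|Uf\|_{H^p_L(\rn)}\sim\|f\|_{H^p(\rn)},\qquad
\|L^\alpha Uf\|_2\sim\|(-\Delta)^\alpha f\|_2$$
for all $\omega$ considered in \cite{jy}, all $p\in(0,\infty)$ and all $\alpha\in\mathbb R$; see Theorem \ref{t4.2} below. In fact, the $g^*_\lambda$-function of $Uf$ with respect to $L$ is comparable, at every point, with that of $f$ with respect to $-\Delta$. The images of Meyer's wavelets under $U$ form an unconditional basis of all these Hardy spaces, with smoothness and cancellation of infinite order relative to $L$ (Theorem \ref{t5.2}). Moreover, $U^{-1}g(L)U$ is a classical Calder\'on-Zygmund operator for every bounded holomorphic $g$ on the right half-plane (Theorem \ref{t6.1}).

Away from $\rn$, the analogue of Meyer's basis has to be constructed first. We do so for every injective non-negative self-adjoint operator with Gaussian upper bounds on a doubling space (Theorem \ref{t5.3}). The basis is orthonormal, band-limited and rapidly decaying. Thus the frames of \cite{npw,ckp} can be replaced by orthonormal bases, and neither H\"older continuity of the heat kernel nor conservation of mass is needed. As a consequence, the operator \eqref{1.1} has a wavelet basis on every open set, under the Dirichlet condition.

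One may ask whether $H^p_L(\rn)$, $p\le2$, is at least contained in a classical space. Jiang and Yang \cite[Remark 7.4]{jy} proved that $\|f\|_{H^p(\rn)}\ls\|f\|_{H^p_L(\rn)}$ for $f\in L^2(\rn)$ and $p\in(\frac n{n+1},1]$, and stated this as an inclusion of spaces. An inclusion also requires the extension of the identity map to be injective. Auscher, McIntosh and Morris \cite{amm} drew attention to this point, and proved the injectivity for $p\in[1,2]$ when the adjoint semigroup is ultracontractive. We show that it can fail for every $p<2n/(n+2)$ when $n\ge2$, even for real symmetric coefficients if $p<1$ (Theorem \ref{t6.2}). This range is sharp.

Two ideas drive the proofs. As in \cite{amr,hmm}, the Calder\'on reproducing formula represents the Hardy space as the range of a projection $P_L$ on a tent space. The usual way to compare two operators is to estimate $\psi(t^2L)\psi(-s^2\Delta)$. This product decays only like a fixed power of $s/t$ or $t/s$, which is the source of the restrictions on $p$. We never form it. Instead we deform $A$ to the identity matrix. The projections $P_L$ then move smoothly in an algebra of operators with decay of infinite order, and Kato's transport equation \cite[II.4.2]{ka} can be solved inside that algebra. This produces both $U$ and $U^{-1}$ without having to invert anything.

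The second idea is to place a well localized orthogonal projection \emph{between} two spectral projections of a self-adjoint operator. Such projections are automatically nested, and they can be chosen close to projections that are block diagonal with respect to dyadic cubes. The relation between localized bases and equivalence of projections is familiar from the theory of Wannier functions; see, for example, \cite{lt}. The Kato square root estimate is not used in either construction.

Here is the plan. Section 2 describes the operators and the Orlicz functions that we consider. Section 3 introduces the algebra mentioned above and shows that it acts on tent spaces. In Section 4 we construct $U$. Section 5 contains the wavelet characterization of the Orlicz-Hardy spaces and the construction of band-limited bases. Section 6 gives the applications to the functional calculus and to the embedding problem.

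We write $a\ls b$ if $a\le Cb$ with $C$ independent of the functions, points and scales involved, and $a\sim b$ if also $b\ls a$. We put $\mathbb Z_+=\{0,1,\dots\}$, $t\vee s=\max\{t,s\}$ and $\la t:s\ra=\max\{t/s,s/t\}$, so that $\la t:s\ra\le\la t:u\ra\la u:s\ra$.

\section{Preliminaries}

Let $(X,d)$ be a metric space with a Borel measure $\mu$ such that $V(x,r)=\mu(B(x,r))$ is positive and finite and, for some $D>0$,
$$V(x,\lambda r)\ls\lambda^DV(x,r)\qquad(x\in X,\ r>0,\ \lambda\ge1).$$
We fix an open set $\Omega\subset X$, write $L^2=L^2(\Omega)$, and extend functions by zero to $X$. A norm without a subscript is the norm of $L^2$ or the operator norm on $L^2$. We put $w_{x,r}(y)=1+d(x,y)/r$.

\subsection{Localized operators}

For a bounded operator $T$ on $L^2$ and a bounded function $\eta$, let $\ad_\eta T=\eta T-T\eta$. For $r>0$ and $N\in\mathbb Z_+$, set
$$[T]_{r,N}=\max_{0\le k\le N}\ \sup_\eta\ r^{-k}\|\ad_\eta^kT\|,$$
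where $\eta$ runs over the bounded real $1$-Lipschitz functions on $X$. We say that $T$ is \emph{localized at scale $r$} if $[T]_{r,N}\le C_N$ for all $N$. When $T$ depends on $r$, the constants $C_N$ are understood not to.

\begin{lem}\label{l2.1}
{\rm(i)} $[T]_{r,N}$ is non-increasing in $r$, $[T^*]_{r,N}=[T]_{r,N}$, and $[ST]_{r,N}\le2^N[S]_{r,N}[T]_{r,N}$.

{\rm(ii)} For $x\in X$, $\varrho>0$, $f\in L^2$ and either choice of sign,
$$\|w_{x,\varrho}^{\pm N}Tf\|\le2^N(1\vee r/\varrho)^N[T]_{r,N}\|w_{x,\varrho}^{\pm N}f\|.$$

{\rm(iii)} If $T$ is self-adjoint and localized at scale $r$, then $h(T)$ is localized at scale $r$ for each $h\in C_c^\infty(\mathbb R)$.
\end{lem}

\begin{proof}
Part (i) follows from the definition and the Leibniz rule. For (ii), let $\eta=\min\{w_{x,\varrho},R\}$ with $R>1$. Then $\eta\ge1$, $\|\ad^k_\eta T\|\le(r/\varrho)^k[T]_{r,N}$ for $k\le N$, and
$$\eta^NT\eta^{-N}=\sum_{k=0}^N\binom Nk(\ad_\eta^kT)\eta^{-k}.$$
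This bounds $\eta^NT\eta^{-N}$, and applying it to $T^*$ bounds $\eta^{-N}T\eta^N$. Now let $R\to\infty$.

For (iii) we use a classical device; compare \cite{hu}. The identity
$$\ad_\eta e^{i\tau T}=i\int_0^\tau e^{iuT}(\ad_\eta T)e^{i(\tau-u)T}\,du$$
and induction give $[e^{i\tau T}]_{r,N}\ls(1+|\tau|)^N$. It remains to write $h(T)=\frac1{2\pi}\int\widehat h(\tau)e^{i\tau T}\,d\tau$.
\end{proof}

\subsection{Assumptions on the operator $L$}

\begin{defn}\label{d2.1}
A densely defined injective operator $L$ on $L^2$ is \emph{admissible} if, for some $\nu\in(0,\pi/2)$, it is sectorial of angle less than $\nu$, it has a bounded $H^\infty$ calculus, and
\begin{equation}\label{2.1}
[\zeta(\zeta-L)^{-1}]_{|\zeta|^{-1/2},N}\le C_N\qquad(\arg\zeta=\pm\nu,\ N\in\mathbb Z_+).
\end{equation}
Two operators $L_0$ and $L_1$ are \emph{connected} if they belong to a family $\{L_z\}$ of admissible operators, indexed by an open neighborhood of $[0,1]$ in $\mathbb C$, such that $\nu$ and $C_N$ do not depend on $z$ and $z\mapsto(\zeta-L_z)^{-1}$ is holomorphic whenever $\arg\zeta=\pm\nu$.
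\end{defn}

If $L$ is admissible, then so is $L^*$. We consider divergence form operators in two settings.
\begin{itemize}
\item[(D1)] $X=\rn$, $\Omega$ is any open set, $0\le q\in L^1_{\rm loc}(\Omega)$, and the form domain is $W_0^{1,2}(\Omega)\cap L^2(q\,dx)$.
\item[(D2)] $X=\Omega$ is a complete, connected, non-compact Riemannian manifold with doubling volume, $q=0$, and the form domain is $W^{1,2}(X)$.
\end{itemize}
In each setting, for a measurable $A$ satisfying the bounds in \eqref{1.1}, let $L_A$ be the operator of the form $\mathfrak a(u,v)=\int(\la A\nabla u,\nabla v\ra+qu\overline v)\,d\mu$. The operator \eqref{1.1} is the case $\Omega=\rn$, $q=0$ of (D1).

\begin{lem}\label{l2.2}
In {\rm(D1)} and {\rm(D2)}, $L_I$ and $L_A$ are connected by $L_z=L_{(1-z)I+zA}$.
\end{lem}

\begin{proof}
For $z$ near $[0,1]$, the matrices $(1-z)I+zA$ satisfy the bounds in \eqref{1.1} uniformly. Hence the corresponding forms $\mathfrak a_z$ have numerical range in a fixed sector of angle less than some $\nu<\pi/2$. Each $L_z$ is maximal accretive. It is injective, since a function in the form domain with zero gradient vanishes. Thus it has a bounded $H^\infty$ calculus \cite{mc}. For $\arg\zeta=\pm\nu$,
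\begin{equation}\label{2.2}
\big|\mathfrak a_z(v,v)-\zeta\|v\|^2\big|\gtrsim\|\nabla v\|^2+\|q^{1/2}v\|^2+|\zeta|\|v\|^2.
\end{equation}
So $\zeta-L_z$ is an isomorphism from the form domain onto its antidual. It is affine in $z$, and therefore its inverse is holomorphic in $z$.

Let $\eta$ be bounded, real and $1$-Lipschitz, and let $\tau\in\mathbb C$. Then
$$|\mathfrak a_z(e^{-\tau\eta}v,e^{\overline\tau\eta}v)-\mathfrak a_z(v,v)|\ls|\tau|\|v\|\|\nabla v\|+|\tau|^2\|v\|^2.$$
Together with \eqref{2.2}, this gives $\|e^{\tau\eta}\zeta(\zeta-L_z)^{-1}e^{-\tau\eta}\|\ls1$ for $|\tau|\le c|\zeta|^{1/2}$, if $c$ is small. The $k$-th derivative of $e^{\tau\eta}Te^{-\tau\eta}$ at $\tau=0$ is $\ad_\eta^kT$, so Cauchy's estimates give \eqref{2.1}.
\end{proof}

\noindent{\bf Assumption (G).} $L$ is injective, non-negative and self-adjoint on $L^2$, and $e^{-tL}$ has a kernel satisfying
$$|p_t(x,y)|\ls V(x,\sqrt t)^{-1}e^{-cd(x,y)^2/t}\qquad(t>0,\ x,y\in\Omega).$$

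Under Assumption (G), the Schur test shows that $e^{-r^2L}$ is localized at scale $r$. By Lemma \ref{l2.1}(iii), applied to $u\mapsto h(-\log u)$,
\begin{equation}\label{2.3}
h(r^2L)\ \text{is localized at scale $r$ for each}\ h\in C_c^\infty(\mathbb R).
\end{equation}
The operator $T=(I+r^2L)^{-1}=\int_0^\infty e^{-u}e^{-ur^2L}\,du$ is also localized at scale $r$. For $\zeta=e^{\pm i\nu}r^{-2}$ we have $\zeta(\zeta-L)^{-1}=e^{\pm i\nu}T[(1+e^{\pm i\nu})T-I]^{-1}$, a smooth function of $T$. Hence $L$ is admissible.

For $\re\zeta>0$ and $\alpha\in\mathbb R$, let
$$\psi(\zeta)=c_0e^{-(\log\zeta)^2},\qquad\psi_\alpha(\zeta)=\zeta^\alpha\psi(\zeta),$$
where $c_0>0$ is such that $\int_0^\infty\psi(t^2)^2\,dt/t=1$. These functions decay faster than any power at $0$ and at $\infty$. Let $\ch=L^2((0,\infty),dt/t;L^2)$. For admissible $L$, put
$$Q_Lf(t)=\psi(t^2L)f,\qquad\pi_LF=\int_0^\infty\psi(t^2L)F(t)\,\frac{dt}t.$$
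We use the following standard consequences of the $H^\infty$ calculus \cite{mc,amn}. The operator $Q_L:L^2\to\ch$ is bounded, $\pi_L=(Q_{L^*})^*$ and $\pi_LQ_L=I$. Thus $P_L=Q_L\pi_L$ is a projection on $\ch$. For $\alpha\in\mathbb R$ and $f\in L^2$, one has $f\in\Dom(L^\alpha)$ if and only if $t^{-2\alpha}Q_Lf\in\ch$, and then
\begin{equation}\label{2.4}
\|L^\alpha f\|\sim\|t^{-2\alpha}Q_Lf\|_\ch.
\end{equation}

\begin{lem}\label{l2.3}
Let $L$ be admissible and let $g$ be bounded and holomorphic on the right half-plane. For $\alpha\in\mathbb R$ and $M,N\in\mathbb Z_+$,
$$[\psi_\alpha(t^2L)]_{t,N}\ls1,\qquad
[\psi(t^2L)g(L)\psi(s^2L)]_{t\vee s,N}\ls\|g\|_\infty\la t:s\ra^{-M}.$$
The constants depend on $L$ only through $\nu$ and $C_N$.
\end{lem}

\begin{proof}
If $\theta$ is holomorphic and decays rapidly at $0$ and $\infty$, the Cauchy integral defining $\theta(L)$ and \eqref{2.1} give
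$$\|\ad_\eta^k\theta(L)\|\ls\int_{\arg\zeta=\pm\nu}|\theta(\zeta)||\zeta|^{-k/2}\,\frac{|d\zeta|}{|\zeta|}.$$
The first estimate follows by scaling. For the second, suppose that $s\le t$ and use $|\psi(t^2\zeta)\psi(s^2\zeta)|\ls(s/t)^{2M}|\psi_M(t^2\zeta)|$.
\end{proof}

\subsection{Orlicz functions}

The first alternative below is the class studied in \cite{jy}.

\medskip
\noindent{\bf Assumption (A).} Either $\omega:[0,\infty)\to[0,\infty)$ is continuous, strictly increasing and concave, and $\omega(st)\le t^{p_\omega}\omega(s)$ for some $p_\omega\in(0,1]$ and all $s>0$, $t\in(0,1)$; or $\omega(t)=t^p$ with $p\in(1,\infty)$.
\medskip

We put $\|f\|_{L(\omega)}=\inf\{\lambda>0:\int_X\omega(|f|/\lambda)\,d\mu\le1\}$. In the concave case, $\|\cdot\|_{L(\omega)}^{p_\omega}$ is subadditive; see \cite[Remark 4.1]{jy}. From now on, $\omega$ always satisfies Assumption (A).

\section{An algebra of operators on tent spaces}

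\begin{defn}
Let $\ck$ be the set of norm continuous functions $K$, from $(0,\infty)^2$ to the bounded operators on $L^2$, such that for every $N\in\mathbb Z_+$,
$$\|K\|_{\ck,N}=\sup_{t,s>0}\ (1+\log\la t:s\ra)^2\la t:s\ra^N[K(t,s)]_{t\vee s,N}<\infty.$$
\end{defn}

By Young's inequality, $KF(t)=\int_0^\infty K(t,s)F(s)\,ds/s$ defines a bounded operator on $\ch$, of norm $\ls\|K\|_{\ck,0}$. A continuous kernel is determined by its operator, and we identify the two. The space $\ck$ is complete for this increasing family of norms. It is stable under adjoints and under multiplication of the kernel by $(s/t)^\alpha$, $\alpha\in\mathbb R$. By Lemma \ref{l2.3}, it contains $P_L$ and $Q_Lg(L)\pi_L$ for admissible $L$.

The next lemma has the same $N$ on both sides. This is what will allow us to solve differential equations in $\ck$.

\begin{lem}\label{l3.1}
If $K_1,K_2\in\ck$, then $K_1K_2\in\ck$ and $\|K_1K_2\|_{\ck,N}\le C2^N\|K_1\|_{\ck,N}\|K_2\|_{\ck,N}$.
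\end{lem}

\begin{proof}
The kernel of the product is $\int_0^\infty K_1(t,u)K_2(u,s)\,du/u$, which is continuous by dominated convergence. For $a,b\ge0$ with $a+b\le N$, we have
\begin{equation}\label{3.1}
\la t:s\ra^N\frac{(t\vee u)^a(u\vee s)^b}{(t\vee s)^{a+b}}\le\la t:u\ra^N\la u:s\ra^N.
\end{equation}
Indeed, if $u\le t\vee s$, the fraction is at most $1$. If $u>t\vee s$, the left side is at most $(u/\min\{t,s\})^N$, which is one of the factors on the right. By the Leibniz rule and \eqref{3.1},
$$\la t:s\ra^N[K_1(t,u)K_2(u,s)]_{t\vee s,N}\le
\frac{2^N\|K_1\|_{\ck,N}\|K_2\|_{\ck,N}}{(1+\log\la t:u\ra)^2(1+\log\la u:s\ra)^2}.$$
We integrate in $u$, and use that the convolution of $(1+|x|)^{-2}$ with itself on $\mathbb R$ is $\ls(1+|x|)^{-2}$.
\end{proof}

For a positive Borel measure $m$ on $X\times(0,\infty)$, define the area function of aperture $\lambda\ge1$ and the $g^*_\lambda$-type function by
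$$\ca_\lambda m(x)=\left(\iint_{d(x,y)<\lambda t}\frac{dm(y,t)}{V(y,t)}\right)^{1/2},\qquad
\cg_Nm(x)=\left(\iint\frac{dm(y,t)}{w_{x,t}(y)^{2N}V(x,t)}\right)^{1/2}.$$
We write $\ca=\ca_1$. For a function $F$, $\ca F$ and $\cg_NF$ refer to $dm=|F|^2\,d\mu\,dt/t$. The tent space $T_\omega$ is defined by $\|F\|_{T_\omega}=\|\ca F\|_{L(\omega)}$.

The following lemma is a form of the change of aperture in \cite{cms} and \cite[Lemma 3.2]{jy}. We recall the argument because we need it for measures.

\begin{lem}\label{l3.2}
If $N$ is large enough, depending on $D$ and $\omega$, then $\|\cg_Nm\|_{L(\omega)}\sim\|\ca m\|_{L(\omega)}$.
\end{lem}

\begin{proof}
By doubling, $\ca m\ls\cg_Nm\ls\sum_{k\ge0}2^{-k(N-D/2)}\ca_{2^k}m$. It therefore suffices to prove that $\|\ca_\lambda m\|_{L(\omega)}\ls\lambda^a\|\ca m\|_{L(\omega)}$ for some $a$. Let $\mathcal M$ be the Hardy-Littlewood maximal operator.

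If $\omega(t)=t^p$ with $p\ge2$, this follows by duality from $\int(\ca_\lambda m)^2h\,d\mu\ls\lambda^D\int(\ca m)^2\mathcal Mh\,d\mu$, $h\ge0$, which is a consequence of Fubini's theorem.

In the other cases, for $\tau>0$ let $O=\{\ca m>\tau\}$ and $O^*=\{\mathcal M\chi_O>c\lambda^{-D}\}$. If $c$ is small, $x\notin O^*$ and $d(x,y)<\lambda t$, then $\mu(B(y,t)\setminus O)\ge V(y,t)/2$. Hence $\int_{X\setminus O^*}(\ca_\lambda m)^2\,d\mu\ls\lambda^D\int_{X\setminus O}(\ca m)^2\,d\mu$, and so
$$\mu(\{\ca_\lambda m>\tau\})\ls\lambda^D\left(\mu(O)+\tau^{-2}\int_{X\setminus O}(\ca m)^2\,d\mu\right).$$
We integrate against $\omega(\tau)\,d\tau/\tau$. Since $\int_0^u\omega(\tau)\,d\tau/\tau\sim\omega(u)$ and $\int_u^\infty\omega(\tau)\tau^{-3}\,d\tau\ls\omega(u)u^{-2}$, we obtain $\int\omega(\ca_\lambda m)\,d\mu\ls\lambda^D\int\omega(\ca m)\,d\mu$. The lower type property of $\omega$ completes the proof.
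\end{proof}

\begin{prop}\label{p3.1}
Let $K\in\ck$ and $N\in\mathbb Z_+$. Then $\cg_N(KF)(x)\ls\cg_NF(x)$ for all $F\in\ch$ and all $x\in X$. Consequently, $\|KF\|_{T_\omega}\ls\|F\|_{T_\omega}$.
\end{prop}

\begin{proof}
Let $r=t\vee s$. We have $w_{x,r}\le w_{x,t}$, $w_{x,s}\le\la t:s\ra w_{x,r}$ and $V(x,s)\ls\la t:s\ra^DV(x,t)$. By Lemma \ref{l2.1}(ii),
$$\frac{\|w_{x,t}^{-N}K(t,s)F(s)\|}{V(x,t)^{1/2}}\ls\la t:s\ra^{N+D/2}[K(t,s)]_{r,N}\frac{\|w_{x,s}^{-N}F(s)\|}{V(x,s)^{1/2}}.$$
The factor in front of the last fraction is $\ls\la t:s\ra^{-1}$. Young's inequality on $((0,\infty),dt/t)$ gives the first assertion, and Lemma \ref{l3.2} gives the second.
\end{proof}

\section{Orlicz-Hardy spaces and their isomorphisms}

\begin{defn}\label{d4.1}
Let $L$ be admissible. For $f\in L^2$, put $\|f\|_{H_{\omega,L}}=\|Q_Lf\|_{T_\omega}$. The space $H_{\omega,L}$ is the completion of $\{f\in L^2:\|f\|_{H_{\omega,L}}<\infty\}$. If $\omega(t)=t^p$, it is denoted by $H^p_L$.
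\end{defn}

For $L=-\Delta$ on $\rn$, this is the area function description of the classical spaces $H^p(\rn)$ and $H_\omega(\rn)$; see \cite{fs,hyy}. As usual, $H^p(\rn)=L^p(\rn)$ for $p>1$. For $L$ as in \eqref{1.1}, it is shown in \cite[Section 4]{hmm} that every non-zero holomorphic function with enough decay at $0$ and $\infty$ defines the same space $H^p_L(\rn)$, $p\in(0,\infty)$. We check that we also recover the spaces of \cite{jy}, which are defined by means of $t^2Le^{-t^2L}$.

\begin{lem}\label{l4.1}
Let $L$ be as in \eqref{1.1} and let $\omega$ be concave. Then $\|Q_Lf\|_{T_\omega}\sim\|t^2Le^{-t^2L}f\|_{T_\omega}$ for all $f\in L^2(\rn)$.
\end{lem}

\begin{proof}
By the Calder\'on formula, $Q_Lf$ is a constant multiple of $P_L(t^2Le^{-t^2L}f)$. Proposition \ref{p3.1} gives one inequality. For the other, we use \cite[Proposition 4.1]{jy}: if $M>\frac n2(\frac1{p_\omega}-\frac12)$ is an integer, $F\in T_\omega\cap\ch$ and
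$$h=\int_0^\infty(s^2L)^{M+1}e^{-s^2L}F(s)\,\frac{ds}s,$$
then $\|t^2Le^{-t^2L}h\|_{T_\omega}\ls\|F\|_{T_\omega}$. (One passes from compactly supported $F$ to general $F$ by truncation and Fatou's lemma.) For $F=Q_Lf$, the function $h$ is a positive multiple of $f$.
\end{proof}

\subsection{Linked operators}

\begin{defn}
Let $L_0$ and $L_1$ be admissible. A bounded invertible operator $U$ on $L^2$ \emph{links $L_0$ to $L_1$} if $Q_{L_1}U\pi_{L_0}\in\ck$ and $Q_{L_0}U^{-1}\pi_{L_1}\in\ck$.
\end{defn}

The first condition says that $\psi(t^2L_1)U\psi(s^2L_0)$ obeys the estimates which Lemma \ref{l2.3} gives for two functions of the same operator. If $U$ links $L_0$ to $L_1$, then $U^{-1}$ links $L_1$ to $L_0$ and, by taking adjoints, $U^*$ links $L_1^*$ to $L_0^*$.

\begin{prop}\label{p4.1}
Suppose that $U$ links $L_0$ to $L_1$. Then:

{\rm(i)} $\cg_N(Q_{L_1}Uf)(x)\sim\cg_N(Q_{L_0}f)(x)$ for each $N\in\mathbb Z_+$, all $f\in L^2$ and all $x\in X$;

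{\rm(ii)} $U$ extends to an isomorphism from $H_{\omega,L_0}$ onto $H_{\omega,L_1}$ for every $\omega$;

{\rm(iii)} $U\Dom(L_0^\alpha)=\Dom(L_1^\alpha)$ and $\|L_1^\alpha Uf\|\sim\|L_0^\alpha f\|$ for every $\alpha\in\mathbb R$.
\end{prop}

\begin{proof}
With $K=Q_{L_1}U\pi_{L_0}$, we have $Q_{L_1}Uf=KQ_{L_0}f$, and there is a similar identity for $U^{-1}$. So (i) and (ii) follow from Proposition \ref{p3.1}. Part (iii) follows from \eqref{2.4}, since the kernel $(s/t)^{2\alpha}K(t,s)$ defines a bounded operator on $\ch$.
\end{proof}

\subsection{The isomorphism theorem}

\begin{thm}\label{t4.1}
If $L_0$ and $L_1$ are connected, then some operator $U$ links $L_0$ to $L_1$. If $L_z$ is self-adjoint for all $z\in[0,1]$, then $U$ can be chosen unitary.
\end{thm}

\begin{proof}
Write $Q_z$, $\pi_z$ and $P_z$ for the operators attached to $L_z$. For fixed $t$ and $s$, the kernel $P_z(t,s)=\psi(t^2L_z)\psi(s^2L_z)$ is holomorphic in $z$, and so is each $\ad_\eta^kP_z(t,s)$. By Lemma \ref{l2.3}, $\|P_z\|_{\ck,N}$ is bounded uniformly in $z$, for each $N$. Cauchy's formula shows that the derivatives of the kernel in $z$ belong to $\ck$, with norms bounded on $[0,1]$. Thus $z\mapsto P_z$ is a smooth path in $\ck$ on $[0,1]$.

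Let $\Gamma_z=P_z'P_z-P_zP_z'\in\ck$. Differentiating $P_z^2=P_z$ gives $P_z'P_z+P_zP_z'=P_z'$, and hence $P_zP_z'P_z=0$. Therefore
\begin{equation}\label{4.1}
\Gamma_zP_z-P_z\Gamma_z=P_z'.
\end{equation}
For $z\in[0,1]$, let $\Sigma_k(z)=\{z>z_1>\dots>z_k>0\}$ and
\begin{align*}
W_z&=I+\sum_{k\ge1}\int_{\Sigma_k(z)}\Gamma_{z_1}\cdots\Gamma_{z_k}\,dz_1\cdots dz_k,\\
Y_z&=I+\sum_{k\ge1}(-1)^k\int_{\Sigma_k(z)}\Gamma_{z_k}\cdots\Gamma_{z_1}\,dz_1\cdots dz_k.
\end{align*}
By Lemma \ref{l3.1}, for each $N$ there is $B_N$ such that the $k$-th terms have $\|\cdot\|_{\ck,N}$-norm at most $B_N^k/k!$. So both series converge for all $N$ simultaneously, and
$$W_z-I\in\ck,\qquad Y_z-I\in\ck.$$

As operators on $\ch$, they satisfy $W'=\Gamma W$, $Y'=-Y\Gamma$ and $W_0=Y_0=I$. Thus $(YW)'=0$, so that $YW=I$. Both $WY$ and $I$ solve the linear equation $Z'=\Gamma Z-Z\Gamma$ with $Z_0=I$, so that $WY=I$. By \eqref{4.1}, $(YPW)'=0$. We conclude that
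$$Y_1P_1W_1=P_0,\qquad W_1P_0Y_1=P_1.$$

Define
$$U=\pi_1W_1Q_0,\qquad\widetilde U=\pi_0Y_1Q_1.$$
Then $\widetilde UU=\pi_0Y_1P_1W_1Q_0=\pi_0P_0Q_0=I$, and likewise $U\widetilde U=I$. The operators $Q_1U\pi_0=P_1W_1P_0$ and $Q_0\widetilde U\pi_1=P_0Y_1P_1$ belong to $\ck$. Hence $U$ links $L_0$ to $L_1$.

In the self-adjoint case, $\pi_z=Q_z^*$ and $\Gamma_z^*=-\Gamma_z$ for $z\in[0,1]$. Then $Y_1=W_1^*$ and $\widetilde U=U^*$.
\end{proof}

\begin{thm}\label{t4.2}
Let $n\ge1$ and let $L$ be as in \eqref{1.1}. There is a bounded invertible operator $U$ on $L^2(\rn)$, unitary if $A=A^*$, which links $-\Delta$ to $L$. This one operator induces isomorphisms
$$H_\omega(\rn)\to H_{\omega,L}(\rn),\qquad H^p(\rn)\to H^p_L(\rn),\qquad\Dom((-\Delta)^\alpha)\to\Dom(L^\alpha)$$
for all $\omega$ satisfying Assumption {\rm(A)}, all $p\in(0,\infty)$ and all $\alpha\in\mathbb R$. Moreover, $\|L^\alpha Uf\|\sim\|(-\Delta)^\alpha f\|$.
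\end{thm}

\begin{proof}
Combine Lemma \ref{l2.2}, Theorem \ref{t4.1} and Proposition \ref{p4.1}.
\end{proof}

\begin{rem}
For concave $\omega$, the dual of $H_{\omega,L}(\rn)$ is the space ${\rm BMO}_{\rho,L^*}(\rn)$ of \cite[Theorem 4.1]{jy}. The transpose of $U$ therefore maps this space isomorphically onto the dual of $H_\omega(\rn)$. In particular, ${\rm BMO}_{L^*}(\rn)$ is always isomorphic to ${\rm BMO}(\rn)$. Since Proposition \ref{p4.1}(i) is pointwise, $U$ also preserves every lattice quasi-norm of $\cg_N$, such as weighted or variable exponent ones.
\end{rem}

\section{Wavelet bases of $H_{\omega,L}$}

\begin{defn}\label{d5.1}
Let $L$ be admissible, and let $\{(x_i,r_i)\}_i\subset X\times(0,\infty)$ be a countable family such that
\begin{equation}\label{5.1}
\sup_{x\in X,\,t>0}\#\{i:\ t\le r_i<2t,\ d(x,x_i)<t\}<\infty.
\end{equation}
A family $\{\varphi_i\}\subset L^2$ is \emph{adapted to $L$} if, for all $k\in\mathbb Z$ and $N\in\mathbb Z_+$, we have $\varphi_i\in\Dom(L^k)$ and
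\begin{equation}\label{5.2}
\sup_i\|w_{x_i,r_i}^N(r_i^2L)^k\varphi_i\|<\infty.
\end{equation}
An \emph{$L$-wavelet basis} is a Riesz basis $\{\varphi_i\}$ of $L^2$ which is adapted to $L$, and whose dual basis $\{\widetilde\varphi_i\}$ is adapted to $L^*$ with the same $(x_i,r_i)$.
\end{defn}

For $k\le0$, \eqref{5.2} is the molecular condition of \cite{hm,jy}, of every order and with the $L^2$ normalization. For $k>0$ it expresses smoothness relative to $L$.

\subsection{The wavelet characterization}

\begin{lem}\label{l5.1}
{\rm(i)} A family $\{\varphi_i\}\subset L^2$ is adapted to $L$ if and only if, for all $N$,
\begin{equation}\label{5.3}
\|w_{x_i,r_i}^N\psi(t^2L)\varphi_i\|\ls\la t:r_i\ra^{-N}\quad\text{uniformly in $i$ and $t$.}
\end{equation}

{\rm(ii)} If $U$ links $L_0$ to $L_1$, then it maps $L_0$-wavelet bases to $L_1$-wavelet bases.
\end{lem}

\begin{proof}
We drop the index $i$ and write $w=w_{x,r}$. By Lemmas \ref{l2.1}(ii) and \ref{l2.3},
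$$\|w^N\psi_\alpha(t^2L)f\|\ls\la t:r\ra^N\|w^Nf\|.$$
If \eqref{5.2} holds, we apply this to $\psi(t^2L)\varphi=(t/r)^{2k}\psi_{-k}(t^2L)(r^2L)^k\varphi$, with $k=N$ for $t\le r$ and $k=-N$ for $t>r$. This gives \eqref{5.3}. Conversely, if \eqref{5.3} holds, then
$$\int_0^\infty(r/t)^{2k}\psi_k(t^2L)\psi(t^2L)\varphi\,\frac{dt}t$$
converges absolutely in every norm $\|w^N\cdot\|$, with uniform bounds. Since $L^k$ is closed and $\pi_LQ_L=I$, it equals $(r^2L)^k\varphi$. This proves (i).

For (ii), let $K=Q_{L_1}U\pi_{L_0}$. Since $(t\vee s)/r\le\la t:s\ra\la s:r\ra$, Lemma \ref{l2.1}(ii) and \eqref{5.3} for $L_0$ give
$$\|w^NK(t,s)\psi(s^2L_0)\varphi\|\ls\la t:s\ra^{-N-1}\la s:r\ra^{-N-1}.$$
Integrating in $s$, we obtain \eqref{5.3} for $U\varphi$ and $L_1$. The dual basis of $\{U\varphi_i\}$ is $\{(U^*)^{-1}\widetilde\varphi_i\}$. The same argument applies to it, because $(U^*)^{-1}$ links $L_0^*$ to $L_1^*$.
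\end{proof}

\begin{thm}\label{t5.1}
Let $\{\varphi_i\}$ be an $L$-wavelet basis and $B_i=B(x_i,r_i)$. For every $\omega$ satisfying Assumption {\rm(A)}, $\{\varphi_i\}$ is an unconditional basis of $H_{\omega,L}$, and for all $f\in L^2$,
\begin{equation}\label{5.4}
\|f\|_{H_{\omega,L}}\sim\bigg\|\bigg(\sum_i|\la f,\widetilde\varphi_i\ra|^2\frac{\chi_{B_i}}{\mu(B_i)}\bigg)^{1/2}\bigg\|_{L(\omega)}.
\end{equation}
\end{thm}

\begin{proof}
Let $c_i=\la f,\widetilde\varphi_i\ra$, $F=Q_Lf$, $\Phi_i=Q_L\varphi_i$ and $\widetilde\Phi_i=Q_{L^*}\widetilde\varphi_i$. Then $F=\sum_ic_i\Phi_i$ in $\ch$, and $c_i=\la F,\widetilde\Phi_i\ra_\ch$. Put $\sigma_i(y,t)=\la t:r_i\ra w_{x_i,r_i}(y)$. By \eqref{5.3}, and by \eqref{5.1} together with doubling,
$$\|\sigma_i^M\Phi_i\|_\ch+\|\sigma_i^M\widetilde\Phi_i\|_\ch\ls1\quad\text{for each }M,\qquad\sum_i\sigma_i^{-D-1}\ls1.$$

Fix $x\in X$ and $N$, and let $v(y,t)=w_{x,t}(y)^{-2N}V(x,t)^{-1}$ and $v_i=v(x_i,r_i)$. With $a=2N+D$, we have $\sigma_i^{-a}v_i\ls v\ls\sigma_i^av_i$, uniformly in $x$. The Cauchy-Schwarz inequality now gives
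\begin{align*}
|c_i|^2v_i&\ls\iint|F|^2\sigma_i^{-a-D-1}v_i\,\frac{d\mu\,dt}t\ls\iint|F|^2v\,\sigma_i^{-D-1}\,\frac{d\mu\,dt}t,\\
|F|^2v&\ls\sum_i|c_i|^2v_i\,\sigma_i^{a+D+1}|\Phi_i|^2\quad\text{almost everywhere.}
\end{align*}
We sum the first inequality and integrate the second. This yields $\cg_NF(x)\sim\cg_Nm_c(x)$, where $m_c=\sum_i|c_i|^2\delta_{(x_i,r_i)}$. Lemma \ref{l3.2} then gives \eqref{5.4}.

The sequences $c$ with $\|\ca m_c\|_{L(\omega)}<\infty$ form a quasi-normed space, which is complete by Fatou's lemma. Its unit vectors are an unconditional basis, by dominated convergence. By \eqref{5.4}, the coefficient map is an isomorphism from $\{f\in L^2:\|f\|_{H_{\omega,L}}<\infty\}$ onto a subspace containing all finite sequences. Hence it extends to an isomorphism from $H_{\omega,L}$ onto the whole sequence space.
\end{proof}

\begin{thm}\label{t5.2}
Let $L$ be as in \eqref{1.1}. There is an $L$-wavelet basis with exactly $2^n-1$ elements for each dyadic cube of $\rn$, where $x_i$ and $r_i$ are the center and the side length of the cube. It is orthonormal if $A=A^*$. It is an unconditional basis of every $H_{\omega,L}(\rn)$, in particular of every $H^p_L(\rn)$ with $p\in(0,\infty)$, and \eqref{5.4} holds.
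\end{thm}

\begin{proof}
Meyer's orthonormal basis \cite{me} consists of the dyadic dilates and translates of $2^n-1$ functions whose Fourier transforms lie in $C_c^\infty(\rn\setminus\{0\})$. It is therefore a $(-\Delta)$-wavelet basis. We apply the operator $U$ of Theorem \ref{t4.2}, and use Lemma \ref{l5.1}(ii) and Theorem \ref{t5.1}.
\end{proof}

\subsection{Band-limited orthonormal bases}

We use the dyadic cubes of Christ \cite{ch}. There are $b_0>1$ and $\gamma>0$ such that, for each $r\in b_0^{\mathbb Z}$, the space $X$ is partitioned, up to a null set, into a countable family $\mathcal D_r$ of open sets. These partitions are nested, and each $Q\in\mathcal D_r$ satisfies $B(x_Q,cr)\subset Q\subset B(x_Q,Cr)$ and
\begin{equation}\label{5.5}
\mu(\{x\in Q:\ d(x,X\setminus Q)\le\tau r\})\ls\tau^\gamma\mu(Q)\qquad(\tau>0).
\end{equation}
An operator of norm at most $1$ which commutes with all $\chi_Q$, $Q\in\mathcal D_r$, is localized at scale $r$. Indeed, on each block one may replace $\eta$ by $\eta-\eta(x_Q)$.

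\begin{thm}\label{t5.3}
Let $L$ satisfy Assumption {\rm(G)}. There are $b>1$ and an orthonormal $L$-wavelet basis $\{\varphi_i\}$ with the following properties. Each $\varphi_i$ is attached to a cube $Q\in\mathcal D_{r_i}$, with $r_i\in b^{\mathbb Z}$ and $x_i=x_Q$, and a bounded number of them is attached to each cube of each generation. The spectrum of $\varphi_i$ with respect to $\sqrt L$ lies in $[1/r_i,b^2/r_i]$. For all $k\in\mathbb Z$ and $N\in\mathbb Z_+$,
\begin{equation}\label{5.6}
|(r_i^2L)^k\varphi_i(x)|\le C_{k,N}V(x_i,r_i)^{-1/2}\big(1+d(x,x_i)/r_i\big)^{-N}\quad\text{a.e.}
\end{equation}
\end{thm}

We first construct block diagonal projections which almost contain the low frequencies and almost exclude the high ones.

\begin{lem}\label{l5.2}
Let $L$ satisfy Assumption {\rm(G)} and let $\delta>0$. There are $\kappa\in(0,1)$ and $J\in\mathbb N$ with the following property. For each $r\in b_0^{\mathbb Z}$, there is an orthogonal projection $E_r$ which commutes with all $\chi_Q$, $Q\in\mathcal D_r$, such that each $\chi_QE_r$ has rank at most $J$, and
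$$\|(I-E_r)e^{-r^2L}\|\le\delta,\qquad\|(I-e^{-\kappa^2r^2L})E_r\|\le\delta.$$
\end{lem}

\begin{proof}
Let $R=e^{-r^2L}$ and $\epsilon\in(0,1)$. By Assumption (G), $\|p_{r^2}(x,\cdot)\|^2\ls\mu(Q)^{-1}$ for $x\in Q\in\mathcal D_r$. So $\chi_QR^2\chi_Q$ has trace $\ls1$. Let $E_Q$ be its spectral projection for $(\epsilon^2,\infty)$. Then $E_Q\le\chi_Q$, the rank of $E_Q$ is $\ls\epsilon^{-2}$, and $\|(\chi_Q-E_Q)R\|\le\epsilon$. Put $E_r=\sum_QE_Q$.

For large $\lambda$ and each $Q$, split $f$ into its parts inside and outside $B(x_Q,\lambda r)$. These balls have overlap $\ls\lambda^D$. By the Schur test, the kernel $|p_{r^2}|\chi_{\{d>\lambda r/2\}}$ defines an operator of norm $\ls1/\lambda$. Hence
$$\|(I-E_r)Rf\|^2=\sum_Q\|(\chi_Q-E_Q)Rf\|^2\ls(\epsilon^2\lambda^D+\lambda^{-2})\|f\|^2.$$
Choosing first $\lambda$ and then $\epsilon$, we obtain the first estimate. In the rest of the proof, constants may depend on $\epsilon$ but not on $\kappa$.

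Let $u\in\Ran E_r$ and $u_Q=\chi_Qu$. There is $h_Q\in\Ran E_Q$, with $\|h_Q\|\le\epsilon^{-2}\|u_Q\|$, such that $v_Q=R^2h_Q$ coincides with $u$ on $Q$. With $S=e^{-\kappa^2r^2L}$, we have
$$\|v_Q\|\ls\|u_Q\|,\qquad\|(I-S)v_Q\|\ls\kappa^2\|u_Q\|,\qquad\|u_Q\|_\infty^2\ls\|u_Q\|^2/\mu(Q).$$
Since $0\le S\le I$ and $u-v_Q$ vanishes on $Q$,
$$\|(I-S)u\|^2\le\la(I-S)u,u\ra=\sum_Q\la(I-S)v_Q,u_Q\ra-\sum_Q\la S(u-v_Q),u_Q\ra.$$
The first sum is $O(\kappa^2\|u\|^2)$. Write $k=|p_{\kappa^2r^2}|$, a symmetric kernel with bounded integrals. By the Cauchy-Schwarz inequality, the square of the modulus of the second sum is at most
$$\bigg(\sum_Q\int_Q\int_{X\setminus Q}k(x,y)|u_Q(x)|^2\,d\mu(y)\,d\mu(x)\bigg)
\bigg(\sum_Q\int_Q\int_Xk(x,y)|(u-v_Q)(y)|^2\,d\mu(y)\,d\mu(x)\bigg).$$
The second factor is $\ls\|u\|^2+\sum_Q\|v_Q\|^2\ls\|u\|^2$. In the first factor, we distinguish whether or not $d(x,X\setminus Q)\le\sqrt\kappa\,r$. By \eqref{5.5} and the Gaussian bound,
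$$\int_Q\int_{X\setminus Q}k\,d\mu\,d\mu\ls(\kappa^{\gamma/2}+e^{-c/\kappa})\mu(Q).$$
So the first factor is $\ls(\kappa^{\gamma/2}+e^{-c/\kappa})\|u\|^2$. Taking $\kappa$ small gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5.3}]
\emph{Step 1: a localized projection between two spectral projections.}
Take $\phi\in C_c^\infty((-2,2))$ with $0\le\phi\le1$ and $\phi=1$ on $[0,1]$. On $[0,\infty)$ we have $\phi(u)\le e^2e^{-u}$ and $1-\phi(u)\le2(1-e^{-u})$. By Lemma \ref{l5.2}, we may therefore choose $\kappa$ and $E_r$ such that $S_1=\phi(r^2L)$ and $S_2=\phi(\kappa^2r^2L)$ satisfy
$$\|(I-E_r)S_1\|\le\delta,\qquad\|(I-S_2)E_r\|\le\delta,\qquad\delta=1/100.$$
Define the self-adjoint operator
$$T_r=S_2\big[I-(I-S_1)(I-E_r)(I-S_1)\big]S_2.$$
It is localized at scale $r$, by \eqref{2.3} and Lemma \ref{l2.1}(i). The bracket differs from $E_r$ by at most $2\delta$ in norm, and $\|S_2E_rS_2-E_r\|\le2\delta$. Thus $\|T_r-E_r\|\le4\delta$, and the spectrum of $T_r$ lies within $4\delta$ of $\{0,1\}$.

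Fix a real $h\in C_c^\infty((1/2,3/2))$ which equals $1$ on $[3/4,5/4]$. Then $\Pi_r=h(T_r)$ is an orthogonal projection. It is localized at scale $r$ by Lemma \ref{l2.1}(iii), and $\|\Pi_r-E_r\|\le8\delta$.

If the spectrum of $f$ with respect to $\sqrt L$ lies in $[0,1/r]$, then $S_1f=S_2f=f$, so $T_rf=f$ and $\Pi_rf=f$. If it lies in $[2/(\kappa r),\infty)$, then $S_2f=0$, so $\Pi_rf=0$. Let $b\ge2/\kappa$ be a power of $b_0$. We have shown that
\begin{equation}\label{5.7}
\chi_{[0,1/r]}(\sqrt L)\le\Pi_r\le\chi_{[0,b/r]}(\sqrt L).
\end{equation}

\emph{Step 2: the wavelet spaces.}
Let $r\in b^{\mathbb Z}$. By \eqref{5.7}, $\Pi_r\le\Pi_{r/b}$. Hence the operators $Z_r=\Pi_{r/b}-\Pi_r$ are mutually orthogonal projections, localized at scale $r$, and $Z_r\le\chi_{[1/r,b^2/r]}(\sqrt L)$. Since $L$ is injective, \eqref{5.7} also gives $\sum_rZ_r=I$ strongly.

The self-adjoint operator $E_{r/b}-E_r$ is within $16\delta$ of $Z_r$. Thus $F_r=h(E_{r/b}-E_r)$ is an orthogonal projection with
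$$\|F_r-Z_r\|\le32\delta<1/2.$$
Since the cubes are nested, $F_r$ commutes with $\chi_Q$ for every $Q\in\mathcal D_r$. The rank of $\chi_QF_r$ is at most that of $\chi_Q(E_{r/b}-E_r)$, which is bounded uniformly. Choosing an orthonormal basis of each $\Ran(\chi_QF_r)$, we obtain an orthonormal basis $\{e_i\}$ of $\Ran F_r$. If $e_i$ comes from $Q$, put $x_i=x_Q$ and $r_i=r$. As $r$ runs over $b^{\mathbb Z}$, these points satisfy \eqref{5.1}.

\emph{Step 3: the wavelets.}
We use the standard partial isometry between two nearby projections; see \cite[I.6.8]{ka}. On $\Ran F_r$, the operator $F_rZ_rF_r$ has spectrum in $[1/2,1]$. Take a real $h_1\in C_c^\infty((0,2))$ with $h_1(u)=u^{-1/2}$ on $[1/2,1]$, and set
$$R_r=Z_r\,h_1(F_rZ_rF_r).$$
Then $R_r^*R_r=F_r$. Moreover, $\Ran R_r=\Ran(Z_rF_r)=\Ran Z_r$, because $Z_rF_rZ_r$ is invertible on $\Ran Z_r$. Hence the functions $\varphi_i=R_re_i$ form an orthonormal basis of $\Ran Z_r$. Taken over all $r$, they form an orthonormal basis of $L^2$ with the stated spectra.

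By Lemma \ref{l2.1}, $R_r$ is localized at scale $r$. Let $g_k\in C_c^\infty((0,\infty))$ equal $u^ke^u$ on $[1,b^4]$, and put $f_i=g_k(r^2L)R_re_i$. Then $(r^2L)^k\varphi_i=e^{-r^2L}f_i$. Since $e_i$ is supported in $B(x_i,Cr)$, \eqref{2.3} and Lemma \ref{l2.1} give $\|w_{x_i,r}^Nf_i\|\ls1$ for every $N$. By the Gaussian bound and the Cauchy-Schwarz inequality,
$$w_{x_i,r}(x)^N|e^{-r^2L}f_i(x)|\ls V(x,r)^{-1/2}\ls V(x_i,r)^{-1/2}w_{x_i,r}(x)^{D/2}.$$
As $N$ is arbitrary, this proves \eqref{5.6}, which implies \eqref{5.2}.
\end{proof}

\begin{cor}\label{c5.1}
The operator $L_A$ has a wavelet basis in the setting {\rm(D1)}, for every open set $\Omega$ and every $q$. The same is true in {\rm(D2)} if the heat kernel of the manifold has a Gaussian upper bound. In these cases, and for every operator satisfying Assumption {\rm(G)}, all the associated Orlicz-Hardy spaces have a common unconditional basis, and \eqref{5.4} holds.
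\end{cor}

\begin{proof}
The operator $L_I$ satisfies Assumption (G); in (D1) this is because its semigroup is dominated by the heat semigroup of $\rn$. Apply Theorem \ref{t5.3}, Lemma \ref{l2.2}, Theorem \ref{t4.1}, Lemma \ref{l5.1}(ii) and Theorem \ref{t5.1}.
\end{proof}

\begin{rem}
(i) Theorem \ref{t5.3} applies to $I-\Delta$ on any closed manifold. On the sphere, it gives an orthonormal basis consisting of spherical polynomials of degree $\ls1/r_i$ which satisfy \eqref{5.6}.

(ii) The number of wavelets attached to a cube may be zero, as must happen at large scales if $L$ has a spectral gap.

(iii) We do not obtain a basis for an abstract non-self-adjoint operator unless it is connected to an operator which has one.
\end{rem}

\section{Some applications}

In this section, $L$ is as in \eqref{1.1} and $U$ is as in Theorem \ref{t4.2}. The operators $g(L)$ may be unbounded on $L^p(\rn)$ outside $(p_L,\widetilde p_L)$. Our first application says that one change of basis makes all of them classical singular integrals.

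\begin{thm}\label{t6.1}
Let $g$ be bounded and holomorphic on the right half-plane. Then $T=U^{-1}g(L)U$ is bounded on $L^2(\rn)$. Off the diagonal it has a smooth kernel $k$, and for all multi-indices $\alpha$ and $\beta$,
$$|\partial_x^\alpha\partial_y^\beta k(x,y)|\le C_{\alpha,\beta}\|g\|_\infty|x-y|^{-n-|\alpha|-|\beta|}.$$
\end{thm}

\begin{proof}
Assume that $\|g\|_\infty=1$. By Lemmas \ref{l2.3} and \ref{l3.1},
$$K=Q_{-\Delta}T\pi_{-\Delta}=(Q_{-\Delta}U^{-1}\pi_L)(Q_Lg(L)\pi_L)(Q_LU\pi_{-\Delta})$$
belongs to $\ck$, with norms independent of $g$. Also $T=\pi_{-\Delta}KQ_{-\Delta}$. The operator $\psi(-t^2\Delta)$ is convolution with $\Psi_t=t^{-n}\Psi(\cdot/t)$, where $\Psi$ is a real radial Schwartz function. So $T$ is the integral, with respect to $dt\,ds/(ts)$, of the operators with kernels
$$k_{t,s}(x,y)=\la K(t,s)\Psi_s(\cdot-y),\Psi_t(\cdot-x)\ra.$$
Let $r=t\vee s$ and $m=n+|\alpha|+|\beta|$. Since $1+|x-y|/r\le w_{x,r}w_{y,r}$, Lemma \ref{l2.1}(ii) gives
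$$(1+|x-y|/r)^{m+1}|\partial_x^\alpha\partial_y^\beta k_{t,s}(x,y)|
\ls[K(t,s)]_{r,m+1}\,t^{-n/2-|\alpha|}s^{-n/2-|\beta|}\ls\la t:s\ra^{-1}r^{-m}.$$
Integration in $t$ and $s$ completes the proof.
\end{proof}

We now turn to the embedding problem. The coefficients below are of the radial type used by Serrin \cite{se}, by Maz'ya, Nazarov and Plamenevskii \cite{mnp} and by Frehse \cite{fr}. We cut them off outside the unit ball, and show that their singular solutions produce an element of $H^p_L(\rn)$ which no test function detects.

\begin{thm}\label{t6.2}
Let $n\ge2$ and $0<p<2n/(n+2)$. There are $L$ as in \eqref{1.1}, with $A$ real and symmetric if $p<1$, and functions $f_j\in C_c^\infty(\rn)\cap H^p_L(\rn)$ such that $f_j\to0$ in $H^p(\rn)$, while $f_j$ converges in $H^p_L(\rn)$ to a non-zero element. Hence the identity map has no continuous injective extension from $H^p_L(\rn)$ into the distributions.
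\end{thm}

\begin{proof}
Let $p_0=\min\{p,1\}$ and fix an integer $M>\frac n2(\frac1{p_0}-\frac12)$. We use the following case of the molecular estimate \cite[(4.3)]{jy}. Let $B$ be a ball of radius $\epsilon$, and let $S_0=B$ and $S_l=2^lB\setminus2^{l-1}B$ for $l\ge1$. If
\begin{equation}\label{6.1}
\|(\epsilon^2L)^{-m}f\|_{L^2(S_l)}\le2^{-l}|2^lB|^{1/2-1/p_0}\qquad(0\le m\le M,\ l\ge0),
\end{equation}
then $\|f\|_{H^{p_0}_L}\ls1$. Also, $\|f\|_{H^2_L}\sim\|f\|$, and H\"older's inequality for the area function interpolates between the exponents $p_0$ and $2$.

\emph{Step 1: the operator.}
Let $s=n(1/p-1)$. The assumption on $p$ means that $s>1-n/2$. Choose $\sigma$ with
$$1-n/2<\re\sigma<s,\qquad2\sigma\notin\mathbb Z,$$
taking $\sigma>0$ if $p<1$ and $\sigma\notin\mathbb R$ otherwise. Let $\sigma'=2-n-\sigma$, so that $\re\sigma'<\re\sigma$. Let $N_0=2M+n/p_0+1$, and let $Y\ne0$ be a real spherical harmonic of degree $\ell>N_0$. The number
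$$\beta=\frac{\sigma(\sigma+n-2)}{\ell(\ell+n-2)}$$
is positive in the first case and non-real in the second. With $r=|x|$ and $e=x/r$, put
$$A=\beta^{-1/2}e\otimes e+\beta^{1/2}(I-e\otimes e)\quad(r<1),\qquad A=I\quad(r\ge1).$$
Since $\re\beta^{\pm1/2}>0$, this matrix satisfies \eqref{1.1}. It equals its transpose. For $0<r<1$ it is smooth, and there
\begin{equation}\label{6.2}
L(r^\tau Y)=-\beta^{-1/2}(\tau-\sigma)(\tau-\sigma')r^{\tau-2}Y.
\end{equation}
A point has zero capacity. So a function $u\in W^{1,2}(\rn)$ which solves $Lu=f\in L^2(\rn)$ weakly off the origin belongs to $\Dom(L)$.

\emph{Step 2: the sequence.}
Let $\Theta=r^{\sigma'+2M-2}Y$. By \eqref{6.2}, for $0<r<1$ we have $L^{M-1}\Theta=c_1r^{\sigma'}Y$ and $L^M\Theta=0$. Here $c_1\ne0$, since $\sigma-\sigma'\notin\mathbb Z$. Let $\xi$ be a smooth function of one variable which vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$. For $j\ge1$, put $\epsilon_j=2^{-j}$ and
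$$f_j=L^M\big(\xi(r/\epsilon_j)\Theta\big)\quad(r<1),\qquad f_j=0\quad(r\ge1).$$
Then $f_j(x)=\epsilon_j^{-n-\sigma}f_*(x/\epsilon_j)$, where $f_*$ is the product of $Y$ and a smooth radial function supported in $\{1/2\le r\le1\}$. The moments of $f_*$ of order less than $\ell$ vanish, so $f_*\in H^p(\rn)$. Hence
$$\|f_j\|_{H^p(\rn)}\sim\epsilon_j^{s-\re\sigma}\to0.$$

Next, $f_{j+1}-f_j=L^Mu_j$, where $u_j=[\xi(2r/\epsilon_j)-\xi(r/\epsilon_j)]\Theta$ is smooth and supported in $\{\epsilon_j/4\le r\le\epsilon_j\}$. For $0\le m\le M$, the function $(\epsilon_j^2L)^{-m}(f_{j+1}-f_j)$ is thus supported in $\{r\le\epsilon_j\}$, and its $L^2$ norm is $\ls\epsilon_j^{-n/2-\re\sigma}$. By \eqref{6.1},
$$\|f_{j+1}-f_j\|_{H^a_L}\ls\epsilon_j^{n/a-n-\re\sigma}$$
for $a=p_0$. The same holds for $a=2$, and hence for $a=p$. For $a=p$ the exponent is $s-\re\sigma>0$. So $\{f_j\}$ is a Cauchy sequence in $H^p_L(\rn)$, provided that $f_1$ belongs to this space.

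\emph{Step 3: $f_1\in H^p_L(\rn)$.}
On functions $y(r)Y$, the operator $L$ acts as a Sturm-Liouville operator on $(0,\infty)$, with $y$ and its flux continuous at $r=1$. Let $y_0$ be the solution of the homogeneous equation which equals $r^\sigma$ for $r<1$, and $y_\infty$ the one which equals $r^{2-n-\ell}$ for $r>1$. They are independent, since otherwise $y_0Y$ would be a non-zero element of $W^{1,2}(\rn)$ in the kernel of $L$. Moreover,
$$|y_0|+r|y_0'|\ls r^\ell\quad(r>1),\qquad|y_\infty|+r|y_\infty'|\ls r^{\re\sigma'}\quad(r<1).$$
For a suitable constant $c_2$, the formula
$$Gy(r)=c_2\left(y_\infty(r)\int_0^ry_0\,y\,\varrho^{n-1}\,d\varrho+y_0(r)\int_r^\infty y_\infty\,y\,\varrho^{n-1}\,d\varrho\right)$$
gives a solution of $L((Gy)Y)=yY$ off the origin.

Suppose that $|y|\ls r^{\re\sigma}$ for $r<1$ and $|y|\ls r^{-N}$ for $r>1$, where $2+n/2<N<n+\ell$. Inserting the above bounds, we obtain
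$$|Gy|+r|(Gy)'|\ls r^{\re\sigma}\quad(r<1),\qquad|Gy|+r|(Gy)'|\ls r^{2-N}\quad(r>1).$$
In particular $(Gy)Y\in W^{1,2}(\rn)$, and therefore $(Gy)Y=L^{-1}(yY)$. We apply this $M$ times, starting from $f_1$ with $N=N_0$. It follows that, for $0\le m\le M$, $L^{-m}f_1\in L^2(\rn)$ and $|L^{-m}f_1|\ls r^{-n/p_0-1}$ for $r>1$. A non-zero multiple of $f_1$ thus satisfies \eqref{6.1} for the unit ball, and $f_1\in H^p_L(\rn)$.

\emph{Step 4: the limit is not zero.}
Let $v=\xi_1(r)r^\sigma Y$, where $\xi_1$ is smooth, equals $1$ for $r\le2/3$ and vanishes for $r\ge3/4$. Then $v\in\Dom(L)$, and $Lv$ is smooth with support in $\{2/3\le r\le3/4\}$. So $v\in\Dom(L^m)$ for all $m\ge1$. As $A$ equals its transpose, $\overline v\in\Dom((L^*)^m)$ for all $m\ge1$. Since $U^*$ links $L^*$ to $-\Delta$, the function $h=U^*\overline v$ belongs to $W^{m,2}(\rn)$ for every $m$.

Consequently, $|\la u,h\ra|\ls\|u\|_{H^p(\rn)}$ for $u\in L^2(\rn)\cap H^p(\rn)$. For $p>1$ this holds because $h\in L^{p'}(\rn)$. For $p\le1$ it follows from the classical bound $|\widehat u(\zeta)|\ls|\zeta|^s\|u\|_{H^p(\rn)}$. By Theorem \ref{t4.2},
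\begin{equation}\label{6.3}
\left|\int_{\rn}f_jv\,dx\right|=|\la U^{-1}f_j,h\ra|\ls\|f_j\|_{H^p_L}.
\end{equation}

On the other hand, the function $L^{M-1}(\xi(r/\epsilon_j)\Theta)$ vanishes near the origin and equals $c_1r^{\sigma'}Y$ for $\epsilon_j<r<1$, while $Lv=0$ for $r<2/3$. Green's formula on $B(0,3/5)$ gives
$$\int_{\rn}f_jv\,dx=\beta^{-1/2}c_1(\sigma-\sigma')\int_{S^{n-1}}Y^2.$$
This number is non-zero and independent of $j$. By \eqref{6.3}, $\|f_j\|_{H^p_L}$ is bounded away from zero, which completes the proof.
\end{proof}

\begin{rem}
The exponent $2n/(n+2)$ cannot be increased, since $H^p_L(\rn)=H^p(\rn)$ for every $L$ as in \eqref{1.1} when $2n/(n+2)\le p\le2$; see \cite{hmm,ae}. Theorem \ref{t6.2} does not affect the norm inequality in \cite[Remark 7.4]{jy}. It shows that the resulting bounded map from $H^p_L(\rn)$ to $H^p(\rn)$ may have a kernel. The elements of that kernel are still determined by their wavelet coefficients, by Theorem \ref{t5.2}.
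\end{rem}

\end{document}
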